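\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{problem}{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Fano}{\mathrm{Fano}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
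\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A de Franchis--Severi Theorem for Fano Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex Mori dream space. We prove that $X$ admits surjective morphisms onto only finitely many Fano manifolds, up to isomorphism. If $X$ is itself a Fano manifold, then their number is bounded in terms of $\dim X$. There is no restriction on the Picard numbers or on the morphisms, whose degrees can be unbounded. Finiteness also holds for varieties of Picard number one and for K3 and Enriques surfaces. It fails for the blow-up of the plane at nine very general points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

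The ground field is $\mathbb{C}$ throughout.

\medskip

A \emph{Fano manifold} is a smooth projective variety $Y$ of positive dimension whose anticanonical bundle $\omega_Y^{-1}$ is ample. For a projective variety $X$, let $\Fano(X)$ be the set of isomorphism classes of Fano manifolds $Y$ for which there is a surjective morphism $X\to Y$.

By the theorem of de Franchis and Severi, a fixed curve dominates only finitely many curves of genus at least two. In higher dimension, a fixed variety dominates only finitely many birational classes of varieties of general type. This was the Iitaka--Severi conjecture, and it follows from Maehara's theorem \cite{Mae83} and the boundedness of pluricanonical maps \cite{HMc06}. For recent extensions to other kinds of targets, see \cite{BJR26,LL26}. This paper concerns the opposite sign of the canonical class.

\begin{problem}[Severi problem for Fano targets]
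For which projective varieties $X$ is $\Fano(X)$ finite? In particular, is it finite for every Fano manifold $X$?
\end{problem}

Earlier work has concentrated on Picard number one. Lazarsfeld determined the smooth images of projective space \cite{Laz84}, and Hwang and Mok determined those of rational homogeneous spaces of Picard number one \cite{HM99}. Under hypotheses on minimal rational curves, Hwang and Mok showed that a Fano target of Picard number one cannot vary in a family of generically finite morphisms with fixed source \cite{HM01,HM03}, \cite[Theorem~3]{HM04}. They proved a finiteness theorem when the source is a Fano manifold of Picard number one and the targets contain rational curves with trivial normal bundle \cite{HM03}. Bounds for the degrees of morphisms onto particular Fano manifolds of Picard number one are given in \cite{Ame97,ARV99,SZ22,KT25}.

In higher Picard number, there is no such degree bound, even for targets with moduli. For example, the product of $\bP^1$ and a smooth cubic surface has endomorphisms of every degree. Our main theorem shows that the targets are nevertheless finite in number when the source is a Mori dream space in the sense of Hu and Keel \cite{HK00}.

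\begin{theorem}\label{thm: main}
Let $X$ be a Mori dream space. Then $\Fano(X)$ is finite.
\end{theorem}

Every Fano manifold is a Mori dream space \cite[Corollary~1.3.2]{BCHM10}, so the second question above has a positive answer. In this case, the bound is uniform.

\begin{theorem}\label{thm: uniform}
For every positive integer $N$, there is a constant $c(N)$ such that $\#\Fano(X)\leq c(N)$ for every Fano manifold $X$ of dimension $N$.
\end{theorem}

Both theorems come from a statement about arbitrary projective varieties. For line bundles $M_1,\ldots,M_r$ and $\bn=(n_1,\ldots,n_r)\in\bN^r$, put $M^{\bn}:=\bigotimes_iM_i^{\otimes n_i}$. Given another line bundle $L$, let
$$\Fano(X;L,M_1,\ldots,M_r)\subseteq\Fano(X)$$
consist of those $Y$ for which some surjective morphism $f:X\to Y$ satisfies $f^*\omega_Y^{-1}\cong L\otimes M^{\bn}$ for some $\bn\in\bN^r$.

\begin{theorem}\label{thm: family}
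Let $\cX\to T$ be a projective morphism of schemes of finite type. Let $\cL,\cM_1,\ldots,\cM_r$ be line bundles on $\cX$, where the $\cM_i$ are globally generated over $T$. Then there is a constant $c$ such that
$$\#\Fano(X_t;\cL_t,\cM_{1,t},\ldots,\cM_{r,t})\leq c$$
for every closed point $t\in T$ whose fiber $X_t$ is integral.
\end{theorem}

The method also applies to some sources that are not Mori dream spaces.

\begin{corollary}\label{cor: other sources}
The set $\Fano(X)$ is finite in each of the following cases.
\begin{enumerate}
\item $X$ is a projective variety of Picard number one.
\item $X$ is a projective variety with finitely generated Picard group, and there is a cone spanned by finitely many semiample classes whose $\mathrm{Aut}(X)$-translates contain every semiample class.
\item $X$ is a K3 surface, an Enriques surface, or a relatively minimal rational elliptic surface.
\end{enumerate}
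\end{corollary}

Some hypothesis on the source is necessary (see Example~\ref{ex: nine points}), and the targets cannot be allowed to be merely of Fano type (see Example~\ref{ex: hirzebruch}). The morphisms in Example~\ref{ex: nine points} are birational. We do not decide whether an arbitrary projective variety has only finitely many Fano images under \emph{finite} morphisms, and our constants are not explicit.

\medskip

The proof uses two known techniques. Kawakami and Totaro use the injectivity of pullback on the cohomology of twisted differential forms, together with the isomorphism $T_Y\cong\Omega_Y^{\dim Y-1}\otimes\omega_Y^{-1}$. Their argument shows that a Fano manifold is rigid if a normal variety of Picard number one maps onto it with arbitrarily large degree \cite[Sections~1 and~2.3]{KT25}. Jiang and Luo prove that a smooth projective family receiving a proper surjection from a constant family is \'etale locally trivial. They combine this with Hilbert schemes to treat surjections of bounded degree \cite[proofs of Lemma~3.2 and Proposition~3.4]{JL26}. For smooth $X$, Corollary~\ref{cor: other sources}(1) can be assembled from these two arguments. Neither applies when $f^*\omega_Y^{-1}$ goes to infinity along the boundary of the nef cone, and this is the case treated by Theorem~\ref{thm: family}.

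\medskip

\noindent\textbf{Outline of the proofs.} We call a morphism $u:Z\to Y$ \emph{rigidifying} if pullback is injective on $H^1(Y,T_Y)$. The scheme $Z$ may be nonreduced and disconnected, and $u$ need not be surjective. In a family of morphisms with fixed source, the Kodaira--Spencer class of the target pulls back to zero. It follows that rigidifying morphisms of bounded degree from a fixed scheme have only finitely many Fano targets.

Now let $f:X\to Y$ be surjective, with $\dim Y=n$ and $f^*\omega_Y^{-1}\cong L\otimes M^{\bn}$. Then $H^1(Y,T_Y)$ embeds in $H^1(X,\Omega_X^{n-1}\otimes L\otimes M^{\bn})$, a group that depends on $f$ only through $n$ and $\bn$. The bundles $M_i$ with large exponent $n_i$ define a morphism $\Phi$ from $X$ to a product of projective spaces. Serre vanishing and the theorem on formal functions show that the group above is detected on fibers of $\Phi$, thickened to an order independent of $\bn$.

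Since $h^1(Y,T_Y)$ is bounded, a bounded number of thickened fibers suffices to detect $H^1(Y,T_Y)$. The restriction of $f$ to their disjoint union is rigidifying. It also has bounded degree, because the bundles with large exponent are trivial there. Both parts of the argument work in families, and this gives the uniform bound.

\section{Preliminaries}
\label{sec: preliminaries}

Schemes are separated and, unless they arise by localization, of finite type over $\mathbb C$. Varieties are integral, and $\bN$ contains $0$. For a possibly singular scheme $X$, we write $\Omega_X^p$ for the $p$-th exterior power of the sheaf of K\"ahler differentials. A subscript $t$ denotes restriction to the fiber over $t$.

This section collects the standard facts about families and cohomology that are needed later.

\subsection{Families of Fano manifolds}

\begin{theorem}[\cite{KMM92}]\label{thm: boundedness}
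For every $N$, there is a smooth projective morphism $\cY\to B$, with $B$ of finite type, whose closed fibers are Fano manifolds and include every Fano manifold of dimension at most $N$.
\end{theorem}

By semicontinuity, there is consequently an integer $D(N)$ such that $h^1(Y,T_Y)\leq D(N)$ for every Fano manifold $Y$ of dimension at most $N$.

\begin{theorem}[{\cite[Theorem~1]{Wis09}}]\label{thm: nef cone}
Let $\pi:\cX\to T$ be a smooth projective family of Fano manifolds over a smooth variety. Then the nef cones of the fibers are preserved by parallel transport in $R^2\pi_*\mathbb R$.
\end{theorem}

Let $\pi:\cY\to\Gamma$ be a smooth projective morphism to a smooth variety. The restriction of the sequence
\begin{equation}\label{eq: cotangent}
0\to\pi^*\Omega_\Gamma\to\Omega_{\cY}\to\Omega_{\cY/\Gamma}\to0
\end{equation}
to a closed fiber $Y_\gamma$ has as its extension class the Kodaira--Spencer map
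$$\kappa_\gamma:T_\gamma\Gamma\to H^1(Y_\gamma,T_{Y_\gamma}).$$

\begin{theorem}[Kodaira--Spencer, {\cite[Theorem~4.6]{Kod86}}]\label{thm: KS}
Suppose that $h^1(Y_\gamma,T_{Y_\gamma})$ is independent of $\gamma$ and that $\kappa_\gamma=0$ for every closed point $\gamma\in\Gamma$. Then $\pi$ is locally trivial in the analytic topology. In particular, all its closed fibers are isomorphic.
\end{theorem}

\subsection{Pullback and base change}

The next lemma goes back to Wells \cite{Wel74}; compare \cite[Section~2]{KT25}.

\begin{lemma}\label{lem: injective}
Let $f:X\to Y$ be a surjective morphism of projective varieties, with $Y$ smooth, and let $A$ be a line bundle on $Y$. Then
$$f^*:H^q(Y,\Omega_Y^p\otimes A)\to H^q(X,\Omega_X^p\otimes f^*A)$$
is injective for all $p$ and $q$.
\end{lemma}

\begin{proof}
Put $n=\dim Y$. Choose an $n$-dimensional subvariety of $X$ that maps onto $Y$, let $W$ be a projective resolution of it, and let $g:W\to Y$ be the induced morphism. Since $g^*$ factors through $f^*$, it suffices to show that $g^*$ is injective. If $\alpha\in H^q(Y,\Omega_Y^p\otimes A)$ is nonzero, then Serre duality gives $\beta\in H^{n-q}(Y,\Omega_Y^{n-p}\otimes A^{-1})$ with $\int_Y\alpha\wedge\beta\neq0$. Hence
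$$\int_Wg^*\alpha\wedge g^*\beta=(\deg g)\int_Y\alpha\wedge\beta\neq0,$$
so $g^*\alpha\neq0$.
\end{proof}

\begin{lemma}\label{lem: base change}
Let $\Phi:\cX\to P$ be a projective morphism of $T$-schemes, and let $\cG$ be a coherent sheaf on $\cX$. If $\cG$ and all the sheaves $R^i\Phi_*\cG$ are flat over $T$, then the formation of $R^i\Phi_*\cG$ commutes with every base change $T'\to T$. If $T$ is a variety, this hypothesis holds over a dense open subset of $T$.
\end{lemma}

\begin{proof}
We may assume that $P$ and $T$ are affine. A \v{C}ech complex of $\cG$ is then a bounded complex of flat $\cO(T)$-modules with flat cohomology. By descending induction, its modules of cocycles and coboundaries are flat. The short exact sequences relating these modules therefore remain exact after any base change. The last assertion is generic flatness.
\end{proof}

\subsection{Polyhedral cones of line bundles}

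\begin{lemma}\label{lem: gordan}
Let $X$ be a projective variety with finitely generated Picard group, and let $M_1,\ldots,M_r$ be line bundles on $X$. There are finitely many line bundles $L_1,\ldots,L_s$ such that every line bundle with numerical class in $\sum_i\mathbb R_{\geq0}[M_i]$ is isomorphic to $L_j\otimes M^{\bn}$ for some $j$ and some $\bn\in\bN^r$.
\end{lemma}

\begin{proof}
If $[L]=\sum_ia_i[M_i]$ with $a_i\geq0$, put $n_i=\lfloor a_i\rfloor$. The class of $L\otimes(M^{\bn})^{-1}$ lies in the compact set $\sum_i[0,1]\cdot[M_i]$, which contains finitely many integral classes. It remains to note that only finitely many line bundles are numerically trivial. Indeed, the group $\Pic^0(X)$ is divisible and finitely generated, hence trivial. Every numerically trivial line bundle is therefore torsion \cite[Theorem~9.6.3]{Kle05}.
\end{proof}

\section{Rigidifying morphisms and finiteness}
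\label{sec: rigidifying}

\subsection{Rigidifying morphisms}

\begin{definition}\label{def: rigidifying}
Let $Z$ be a projective scheme and $Y$ a smooth projective variety. A morphism $u:Z\to Y$ is \emph{rigidifying} if
$$u^*:H^1(Y,T_Y)\to H^1(Z,u^*T_Y)$$
is injective. We allow $Z$ to be empty, in which case the condition says that $H^1(Y,T_Y)=0$.
\end{definition}

\begin{lemma}\label{lem: KS pullback}
Let $\pi:\cY\to\Gamma$ be a smooth projective morphism to a smooth variety, let $Z$ be a projective scheme, and let $U:Z\times\Gamma\to\cY$ be a $\Gamma$-morphism. For a closed point $\gamma\in\Gamma$, let $u_\gamma:Z\to Y_\gamma$ be the restriction of $U$. Then $u_\gamma^*\circ\kappa_\gamma=0$. In particular, $\kappa_\gamma=0$ if $u_\gamma$ is rigidifying.
\end{lemma}

\begin{proof}
The sequence \eqref{eq: cotangent} consists of vector bundles, so its pullback by $U$ is exact. Since $\pi\circ U=\mathrm{pr}_\Gamma$, the composite
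$$U^*\Omega_{\cY}\to\Omega_{Z\times\Gamma}=\mathrm{pr}_Z^*\Omega_Z\oplus\mathrm{pr}_\Gamma^*\Omega_\Gamma\to\mathrm{pr}_\Gamma^*\Omega_\Gamma=U^*\pi^*\Omega_\Gamma$$
splits the pulled-back sequence. The restriction of this sequence to $Z\times\{\gamma\}$ has extension class $u_\gamma^*\circ\kappa_\gamma$, which is therefore zero.
\end{proof}

\subsection{Morphisms of bounded degree}

The proof of the following proposition has the same pattern as that of \cite[Proposition~3.4]{JL26}. Here the condition of Definition~\ref{def: rigidifying} takes the place of surjectivity, and the source varies in a family.

\begin{proposition}\label{prop: rigidity}
Let $\cZ\to S$ be a projective morphism, let $\cN$ be a line bundle on $\cZ$, and let $N$ be a positive integer. There is a constant $c_0$ with the following property. For every closed point $s\in S$, at most $c_0$ isomorphism classes of Fano manifolds $Y$ of dimension at most $N$ admit a rigidifying morphism $u:Z_s\to Y$ such that $u^*\omega_Y^{-1}$ is numerically equivalent to $\cN_s$.
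\end{proposition}

\begin{proof}
After partitioning $S$ into finitely many locally closed subsets, we may assume that $S$ is an affine variety and that $\cZ$ is flat over $S$. Let $\cY\to B$ be the family in Theorem~\ref{thm: boundedness}.

\medskip

\noindent\textbf{Step 1.} We parametrize the morphisms by a scheme of finite type.

Choose a relatively ample line bundle $A$ on $\cZ$. Then $A\boxtimes\omega_{\cY/B}^{-1}$ is relatively ample for $\cZ\times\cY\to S\times B$. If $u:Z_s\to Y_b$ satisfies $u^*\omega_{Y_b}^{-1}\equiv\cN_s$, then its graph has Hilbert polynomial
$$k\mapsto\chi\bigl(Z_s,(A_s\otimes\cN_s)^{\otimes k}\bigr),$$
because Euler characteristics depend only on numerical classes \cite[Theorem~9.6.3]{Kle05}. By flatness, this polynomial is independent of $s$. The graphs with this Hilbert polynomial form an open subscheme $H$ of the corresponding relative Hilbert scheme \cite[Theorem~I.1.10]{Kol96}. Thus $H$ is of finite type over $S\times B$, and it carries a universal morphism $U:\cZ_H\to\cY_H$.

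\medskip

\noindent\textbf{Step 2.} We stratify $H$ and define $c_0$.

By generic smoothness, generic flatness, and Noetherian induction, $H$ is a finite disjoint union of locally closed subvarieties $H_\alpha$ with the following properties.
\begin{enumerate}
\item The fibers of $H_\alpha\to S$ are smooth.
\item For the families over $H_\alpha$, all direct images $R^i$ of the relative tangent bundle $T_{\cY_{H_\alpha}/H_\alpha}$ and of its pullback by $U$ are locally free on $H_\alpha$.
\item The pullback map between the two sheaves $R^1$ in (2) has constant rank.
\end{enumerate}
By Lemma~\ref{lem: base change}, the fiber of the map in (3) at a point $[u:Z_s\to Y_b]$ is the map $u^*$ of Definition~\ref{def: rigidifying}. Hence $h^1(Y_b,T_{Y_b})$ is constant on $H_\alpha$, and either all or none of the closed points of $H_\alpha$ represent rigidifying morphisms.

The number of connected components of the closed fibers of $H_\alpha\to S$ is bounded \cite[9.7.9]{EGA}. Let $c_0$ be the sum of these bounds over all $\alpha$.

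\medskip

\noindent\textbf{Step 3.} We count the targets.

Fix $s\in S$, a stratum $H_\alpha$ of rigidifying morphisms, and a connected component $\Gamma$ of the fiber of $H_\alpha$ over $s$. Then $\Gamma$ is a smooth variety, and $U$ restricts to a $\Gamma$-morphism $Z_s\times\Gamma\to\cY_\Gamma$. By Lemma~\ref{lem: KS pullback}, all Kodaira--Spencer maps of $\cY_\Gamma\to\Gamma$ vanish. By Theorem~\ref{thm: KS}, all its closed fibers are isomorphic. Every manifold $Y$ in the statement occurs over some such $\Gamma$, and there are at most $c_0$ choices of $\Gamma$.
\end{proof}

\section{Cohomology on thickened fibers}
\label{sec: thickened}

The goal of this section is to detect the first cohomology of infinitely many twists of a coherent sheaf on a bounded family of schemes, on which the twists take only finitely many values. Fano manifolds play no role here.

\subsection{Test families}

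\begin{definition}\label{def: test family}
Let $\cX\to T$ be a projective morphism and $\cG$ a coherent sheaf on $\cX$. A \emph{test family} for $\cG$ is a commutative diagram
$$
\begin{tikzcd}
\cZ \arrow[r, "\iota"] \arrow[d, "q"'] & \cX \arrow[d]\\
S \arrow[r] & T
\end{tikzcd}
$$
in which $S$ is an affine variety, $S\to T$ is smooth, $q$ is projective, $\iota^*\cG$ is flat over $S$, and every $R^iq_*\iota^*\cG$ is locally free.
\end{definition}

Put $\cE=R^1q_*\iota^*\cG$, and let $\cZ_t$ and $S_t$ be the fibers over a closed point $t\in T$. Since $S_t$ is affine, Lemma~\ref{lem: base change} gives
\begin{equation}\label{eq: sections}
H^1(\cZ_t,\iota^*\cG_t)=H^0(S_t,\cE|_{S_t}).
\end{equation}
Under this identification, evaluation at a closed point $s\in S_t$ is restriction to the projective scheme $Z_s=q^{-1}(s)$.

\begin{lemma}\label{lem: large twists}
Let $\cX\to T$ be a projective morphism to a variety, let $\cG$ be a coherent sheaf on $\cX$, and let $\cM_1,\ldots,\cM_r$ be line bundles that are globally generated over $T$, where $r\geq0$. After replacing $T$ by a dense affine open subset, there are an integer $n_0\geq 0$ and finitely many test families $(S_a,\cZ_a,\iota_a)$ for $\cG$ with the following properties.
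\begin{enumerate}
\item Every $\iota_a^*\cM_i$ is trivial.
\item For every closed point $t\in T$ and every $\bn\in\bN^r$ with all $n_i\geq n_0$, the restriction map
$$H^1(X_t,\cG_t\otimes\cM_t^{\bn})\to\bigoplus_aH^1\bigl(\cZ_{a,t},\iota_a^*(\cG_t\otimes\cM_t^{\bn})\bigr)$$
is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is smooth and affine, and we keep it affine whenever we shrink it. Generating sections of the $\cM_i$ define a projective $T$-morphism
$$\Phi:\cX\to P:=\bP\times T,\qquad \bP=\bP^{N_1}\times\cdots\times\bP^{N_r},$$
with $\Phi^*\cO(\bn)\cong\cM^{\bn}$. When $r=0$, the space $\bP$ is a point. Put $\cR=R^1\Phi_*\cG$. Let $\eta_a$ be the finitely many associated points of $\cR$, and let $W_a$ be their closures, with the reduced structure. After shrinking $T$, every $W_a$ dominates $T$.

\medskip

\noindent\textbf{Step 1.} We construct a test family for each associated point.

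Let $\mathfrak m_a$ be the maximal ideal of $\cO_{P,\eta_a}$, and let $K_a\subseteq\cR_{\eta_a}$ be the submodule of elements killed by a power of $\mathfrak m_a$. It has finite length. By Krull's intersection theorem and the theorem on formal functions \cite[Theorem~III.11.1]{Har77}, the map
$$\cR_{\eta_a}\to\varprojlim_kH^1\bigl(\cX\times_P\operatorname{Spec}(\cO_{P,\eta_a}/\mathfrak m_a^k),\,\cG/\mathfrak m_a^k\cG\bigr)$$
is injective. The kernels of the maps from $K_a$ to the terms of this limit form a descending chain with zero intersection. We can therefore fix $k\geq1$ such that, for every $a$, the module $K_a$ injects into the $k$-th term.

The nonvanishing loci of sections of the bundles $\cO(l,\ldots,l)$, for $l\geq1$, are affine and form a basis of the topology of $P$. Choose a neighborhood $U_a=\{g_a\neq0\}$ of $\eta_a$ of this form such that all the bundles $\cO(\bn)$ are trivial on $U_a$ and $S_a:=W_a\cap U_a$ is smooth over $T$. Let $S_a'\subseteq U_a$ be the subscheme defined by the $k$-th power of the ideal of $S_a$.

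The scheme $S_a'$ is an affine nilpotent thickening of $S_a$. Since $S_a$ is smooth over $T$, its identity map extends to a $T$-morphism $\rho_a:S_a'\to S_a$. This morphism is finite and is the identity on topological spaces. Set
$$\cZ_a:=\cX\times_PS_a',\qquad q_a:=\rho_a\circ\Phi:\cZ_a\to S_a,$$
and let $\iota_a:\cZ_a\to\cX$ be the inclusion. By generic flatness, this becomes a test family after replacing $U_a$ by a smaller neighborhood of the same form. It satisfies (1).

\medskip

\noindent\textbf{Step 2.} We show that these families detect the sections of $\cR_t(\bn)$.

Consider the coherent sheaf $\cR_a:=R^1\Phi_*(\iota_a^*\cG)$ on $U_a$, and let $j_a:U_a\to P$ be the inclusion. Let $\cQ_a$ be the image of the natural map $\cR\to j_{a*}\cR_a$. It is a coherent quotient of $\cR$. We claim that the following maps of coherent sheaves are injective:
\begin{equation}\label{eq: three maps}
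\cR\to\bigoplus_a\cQ_a,\qquad \cQ_a|_{U_a}\to\cR_a,\qquad \cQ_a\xrightarrow{\ g_a\ }\cQ_a(l_a,\ldots,l_a).
\end{equation}
Here $(l_a,\ldots,l_a)$ is the degree of $g_a$.

The second and third maps are injective because $\cQ_a\subseteq j_{a*}\cR_a$ and $g_a$ is invertible on $U_a$. Suppose that the first map has nonzero kernel. A generic point of the support of this kernel is an associated point $\eta_a$ of $\cR$. The stalk of the kernel at $\eta_a$ lies in $K_a$ and maps to zero in $(\cR_a)_{\eta_a}$. The latter module is the $k$-th term of the limit in Step~1, so this contradicts the choice of $k$. The claim follows.

Shrink $T$ so that the cokernels of all the maps in \eqref{eq: three maps} are flat over $T$. These maps then remain injective on the fiber over every closed point $t$. Let $\sigma$ be a global section of $\cR_t(\bn)$ whose image in every $\cR_{a,t}(\bn)$ is zero. By the second injection, its image in $\cQ_{a,t}(\bn)$ vanishes on $U_{a,t}$, so it is killed by a power of $g_a$. By the third injection, this image is zero. The first injection now gives $\sigma=0$. Thus
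\begin{equation}\label{eq: detect sections}
H^0(\bP,\cR_t(\bn))\to\bigoplus_aH^0(U_{a,t},\cR_{a,t}(\bn))
\end{equation}
is injective for all $t$ and all $\bn$.

\medskip

\noindent\textbf{Step 3.} We choose $n_0$ and prove (2).

Shrink $T$ once more so that Lemma~\ref{lem: base change} applies to the direct images under $\Phi$ of $\cG$ and of the sheaves $\iota_a^*\cG$. In particular, $\cR^0:=\Phi_*\cG$ is flat over $T$. Choose a resolution
$$\cdots\to\cE_1\to\cE_0\to\cR^0\to0$$
by finite direct sums of bundles $\cO(-l,\ldots,-l)$. By flatness, it stays exact on every fiber. Let $n_0\geq0$ be at least as large as every $l$ occurring in $\cE_j$ for $j\leq\dim\bP$. If all $n_i\geq n_0$, then the bundles $\cE_{j,t}(\bn)$ with $j\leq\dim\bP$ have no higher cohomology. Splitting the resolution into short exact sequences gives
$$H^1(\bP,\cR^0_t(\bn))=0.$$
The Leray spectral sequence therefore embeds $H^1(X_t,\cG_t\otimes\cM_t^{\bn})$ in $H^0(\bP,\cR_t(\bn))$. Since $U_{a,t}$ is affine,
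$$H^0(U_{a,t},\cR_{a,t}(\bn))=H^1\bigl(\cZ_{a,t},\iota_a^*(\cG_t\otimes\cM_t^{\bn})\bigr).$$
The composite of the Leray embedding with \eqref{eq: detect sections} is the restriction map in (2), which is thus injective.
\end{proof}

\subsection{Subspaces of bounded dimension}

We now allow arbitrary exponents, and we replace each test family by finitely many of its fibers. In the next statement, it is essential that $b$ does not depend on $J$.

\begin{proposition}\label{prop: detection}
Let $\cX\to T$, $\cL$, and $\cM_1,\ldots,\cM_r$ be as in Theorem~\ref{thm: family}. Let $\cF$ be a coherent sheaf on $\cX$, and let $D\geq0$ be an integer. There are a projective morphism $\cZ\to S$, a line bundle $\cN$ on $\cZ$, and an integer $b$ with the following property.

Let $t\in T$ be a closed point. Suppose that we are given finitely many vectors $\bn_1,\ldots,\bn_J\in\bN^r$ and subspaces
$$V_j\subseteq H^1(X_t,\cF_t\otimes\cL_t\otimes\cM_t^{\bn_j}),\qquad\dim V_j\leq D.$$
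Then there is a set $\Sigma$ of at most $b$ closed points of $S$ such that, for every $j$, there are $s\in\Sigma$ and a morphism $\iota:Z_s\to X_t$ satisfying the following conditions.
\begin{enumerate}
\item $\iota^*(\cL_t\otimes\cM_t^{\bn_j})\cong\cN_s$.
\item Pullback by $\iota$ is injective on $V_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $T$ is partitioned into finitely many locally closed subsets and the proposition holds over each of them, then it holds over $T$, by taking the disjoint union of the families. By Noetherian induction, we may therefore assume that $T$ is a variety, and we may replace it by a dense affine open subset.

\medskip

\noindent\textbf{Step 1.} We cover $\bN^r$ by finitely many sets on which Lemma~\ref{lem: large twists} applies.

For $I\subseteq\{1,\ldots,r\}$, let $\bN^I\subseteq\bN^r$ be the set of vectors supported on $I$. We claim that, after shrinking $T$, the set $\bN^r$ is a finite union of sets $\Lambda=\bfm+\bN^I$, each equipped with finitely many test families $(S_a,\cZ_a,\iota_a)$ for $\cF\otimes\cL\otimes\cM^{\bfm}$, such that $\iota_a^*\cM_i$ is trivial for $i\in I$ and
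\begin{equation}\label{eq: detect twists}
H^1(X_t,\cF_t\otimes\cL_t\otimes\cM_t^{\bn})\to\bigoplus_aH^1\bigl(\cZ_{a,t},\iota_a^*(\cF_t\otimes\cL_t\otimes\cM_t^{\bn})\bigr)
\end{equation}
is injective for all closed $t\in T$ and all $\bn\in\Lambda$.

We argue by induction on $r$. Lemma~\ref{lem: large twists}, applied to $\cG=\cF\otimes\cL$, handles the set $(n_0,\ldots,n_0)+\bN^r$. This proves the claim when $r=0$. When $r>0$, the complement of this set is the union of the finitely many sets $\{\bn:n_i=k\}$ with $1\leq i\leq r$ and $0\leq k<n_0$. For each of them, apply the induction hypothesis with $\cL\otimes\cM_i^{\otimes k}$ in place of $\cL$ and with $\cM_i$ omitted. The base is shrunk only finitely many times, and the claim follows.

\medskip

\noindent\textbf{Step 2.} We define $\cZ\to S$, $\cN$, and $b$.

Let $b$ be the number of sets $\Lambda$ in Step~1. Let $e$ bound the number of connected components of $S_{a,t}$, for all the test families and all closed $t$.

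Fix $\Lambda=\bfm+\bN^I$, and choose an integer $0\leq k_a\leq eD$ for each of its test families. Over the product $\prod_aS_a^{k_a}$, take the disjoint union of the pullbacks of the $\cZ_a$ along all the projections. Its fibers are the disjoint unions of $k_a$ fibers of $\cZ_a\to S_a$, for each $a$. Equip this family with the pullback of $\cL\otimes\cM^{\bfm}$. There are finitely many choices of $\Lambda$ and $(k_a)$. Let $(\cZ\to S,\cN)$ be the disjoint union of the resulting families.

\medskip

\noindent\textbf{Step 3.} For each $\Lambda$, we find one point of $S$ that works for all $j$ with $\bn_j\in\Lambda$.

For these $j$, we have $\iota_a^*\cM^{\bn_j}\cong\iota_a^*\cM^{\bfm}$. Hence \eqref{eq: sections} and \eqref{eq: detect twists} give an embedding
$$V_j\hookrightarrow\bigoplus_a\bigoplus_CH^0(C,\cE_a|_C),$$
where $C$ runs through the connected components of $S_{a,t}$ and $\cE_a$ is the vector bundle associated with the test family. Each $C$ is a smooth variety. Let $V_{j,C}$ be the image of $V_j$ in $H^0(C,\cE_a|_C)$.

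The tuples $(s_1,\ldots,s_D)\in C^D$ for which evaluation at the $s_i$ is injective on $V_{j,C}$ form an open set. This set is nonempty. Indeed, choose the points successively: as long as some nonzero section vanishes at all the points chosen so far, take the next point where it does not vanish. Since $\dim V_{j,C}\leq D$, at most $D$ points are needed.

The variety $C^D$ is irreducible and there are finitely many $j$, so one tuple works for all of them. Choose such a tuple on every $C$. Together, these tuples define a point $s\in S$. The scheme $Z_s$ is the disjoint union of the fibers over the chosen points, and the $\iota_a$ define a morphism $\iota:Z_s\to X_t$. By construction, (1) and (2) hold for every $j$ with $\bn_j\in\Lambda$. Taking one such point for each $\Lambda$ gives $\Sigma$.
\end{proof}

\section{Proofs of the main results}

We combine Propositions~\ref{prop: rigidity} and~\ref{prop: detection} to prove Theorem~\ref{thm: family}, and then deduce the other statements.

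\begin{proof}[Proof of Theorem~\ref{thm: family}]
Let $N\geq1$ bound the dimensions of the fibers of $\cX\to T$. Apply Proposition~\ref{prop: detection} with
$$\cF=\bigoplus_{p=0}^{N-1}\Omega^p_{\cX/T},\qquad D=D(N),$$
to obtain $\cZ\to S$, $\cN$, and $b$. Let $c_0$ be the constant that Proposition~\ref{prop: rigidity} attaches to $\cZ\to S$, $\cN$, and $N$. We show that $c=bc_0$ has the required property.

Fix a closed point $t$ such that $X:=X_t$ is integral. Let $Y_1,\ldots,Y_J$ be pairwise non-isomorphic Fano manifolds, and let $f_j:X\to Y_j$ be surjective morphisms with
$$A_j:=f_j^*\omega_{Y_j}^{-1}\cong\cL_t\otimes\cM_t^{\bn_j}.$$
It suffices to prove that $J\leq bc_0$.

Put $p_j=\dim Y_j-1$. The isomorphism $T_{Y_j}\cong\Omega_{Y_j}^{p_j}\otimes\omega_{Y_j}^{-1}$ and pullback of forms give a map of sheaves
$$\theta_j:f_j^*T_{Y_j}\to\Omega_X^{p_j}\otimes A_j\subseteq\cF_t\otimes A_j.$$
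The last inclusion is that of a direct summand. By Lemma~\ref{lem: injective}, the map
$$\theta_j\circ f_j^*:H^1(Y_j,T_{Y_j})\to H^1(X,\cF_t\otimes A_j)$$
is therefore injective. Let $V_j$ be its image, so that $\dim V_j\leq D$. Let $\Sigma\subseteq S$ be the set given by Proposition~\ref{prop: detection} for these subspaces.

Fix $j$, and take $s\in\Sigma$ and $\iota:Z_s\to X$ as in that proposition. Put $u_j=f_j\circ\iota$. Then $u_j^*\omega_{Y_j}^{-1}\cong\cN_s$, and the following diagram commutes:
$$
\begin{tikzcd}
H^1(Y_j,T_{Y_j}) \arrow[r, "f_j^*"] \arrow[dr, "u_j^*"'] & H^1(X,f_j^*T_{Y_j}) \arrow[r, "\theta_j"] \arrow[d, "\iota^*"] & H^1(X,\cF_t\otimes A_j) \arrow[d, "\iota^*"]\\
& H^1(Z_s,u_j^*T_{Y_j}) \arrow[r, "\iota^*\theta_j"'] & H^1(Z_s,\iota^*(\cF_t\otimes A_j)).
\end{tikzcd}
$$
The composite of the top row is injective with image $V_j$, and the right vertical map is injective on $V_j$. Hence $u_j^*$ is injective, so $u_j$ is rigidifying.

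By Proposition~\ref{prop: rigidity}, each point of $\Sigma$ occurs for at most $c_0$ values of $j$. Thus $J\leq bc_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By definition \cite[Definition~1.10]{HK00}, a Mori dream space $X$ is normal and projective, $\Pic(X)_{\mathbb Q}=N^1(X)_{\mathbb Q}$, and the nef cone of $X$ is spanned by finitely many semiample line bundles $M_1,\ldots,M_r$. Replacing the $M_i$ by powers, we may assume that they are globally generated. All points of the abelian variety $\Pic^0(X)$ are torsion, so it is trivial and $\Pic(X)$ is finitely generated.

Let $L_1,\ldots,L_s$ be given by Lemma~\ref{lem: gordan}. The pullback of an ample line bundle is nef, so
\begin{equation}\label{eq: union}
\Fano(X)=\bigcup_{j=1}^s\Fano(X;L_j,M_1,\ldots,M_r).
\end{equation}
Each set on the right is finite by Theorem~\ref{thm: family}, with $T$ a point.
\end{proof}

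\begin{proof}[Proof of Theorem~\ref{thm: uniform}]
By Theorem~\ref{thm: boundedness}, it suffices to bound $\#\Fano(X_t)$ in a smooth projective family $\pi:\cX\to T$ of Fano manifolds. After stratifying, we may assume that $T$ is a smooth variety. By quasi-compactness, it is enough to find a bound on a connected \'etale neighborhood of each closed point $t_0\in T$.

Kodaira vanishing gives $H^1(X_t,\cO_{X_t})=H^2(X_t,\cO_{X_t})=0$. Hence $\Pic(X_t)=H^2(X_t,\mathbb Z)$, and the relative Picard scheme is \'etale over $T$. The group $\Pic(X_t)$ is free because Fano manifolds are simply connected. After passing to a connected \'etale neighborhood of $t_0$, a basis of $\Pic(X_{t_0})$ therefore extends to line bundles on $\cX$. Their Chern classes trivialize $R^2\pi_*\mathbb Z$, so they restrict to a basis of $\Pic(X_t)$ for every $t$. We use these bases to identify the Picard groups of the fibers. By Theorem~\ref{thm: nef cone}, the nef cone is then independent of $t$.

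Choose $M_1,\ldots,M_r$ and $L_1,\ldots,L_s$ on $X_{t_0}$ as in the preceding proof, and let $\cM_i$ and $\cL_j$ be their extensions to $\cX$. Then \eqref{eq: union} holds on every fiber, with the restrictions of these line bundles. The $M_i$ are nef, so they have no higher cohomology by Kodaira vanishing. Their sections thus extend, and the $\cM_i$ are globally generated over a neighborhood of $t_0$. Theorem~\ref{thm: family}, applied to each $\cL_j$, gives the bound on this neighborhood.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: other sources}]
(1) Let $H$ be an ample line bundle whose class generates $N^1(X)$. By Fujita's vanishing theorem \cite[Theorem~1.4.35]{Laz04}, there is $k_0$ such that $H^1(X,\Omega_X^p\otimes A)=0$ whenever $p<\dim X$ and $A\equiv kH$ with $k\geq k_0$.

Let $f:X\to Y$ be a surjective morphism onto a Fano manifold of dimension $n$, and write $f^*\omega_Y^{-1}\equiv kH$ with $k\geq1$. As in the proof of Theorem~\ref{thm: family}, the composite
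$$H^1(Y,T_Y)\to H^1(X,f^*T_Y)\to H^1(X,\Omega_X^{n-1}\otimes f^*\omega_Y^{-1})$$
is injective. In particular, $f$ is rigidifying. For each $k<k_0$, Proposition~\ref{prop: rigidity} with source $X$ leaves finitely many $Y$. If $k\geq k_0$, then $H^1(Y,T_Y)=0$, and the same proposition with empty source leaves finitely many $Y$.

(2) Let $M_1,\ldots,M_r$ be globally generated line bundles spanning the given cone. For a surjective morphism $f:X\to Y$ onto a Fano manifold, the bundle $f^*\omega_Y^{-1}$ is semiample. After composing $f$ with an automorphism of $X$, its class lies in this cone. Hence \eqref{eq: union} holds by Lemma~\ref{lem: gordan}, and Theorem~\ref{thm: family} applies.

(3) These surfaces have finitely generated Picard group, and each carries a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_{\mathbb Q}0$. By \cite[Theorem~4.1]{Tot10}, the action of $\mathrm{Aut}(X,\Delta)$ on the nef effective cone has a rational polyhedral fundamental domain. If $M$ is a nef effective divisor, then $(X,\Delta+\epsilon M)$ is klt for small rational $\epsilon>0$, so $M$ is semiample by log abundance for surfaces. Thus (2) applies.
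\end{proof}

\medskip

We close with two examples on the limits of Theorem~\ref{thm: main}. The first is Nagata's surface with infinitely many $(-1)$-curves \cite{Nag60}. It shows that the hypothesis on the source cannot be dropped.

\begin{example}\label{ex: nine points}
Let $C\subseteq\bP^2$ be a smooth cubic with $j(C)\neq0$, and take a flex as its origin. Let $X$ be the blow-up of $\bP^2$ at nine $\mathbb Z$-linearly independent points of $C$, and denote the strict transform of $C$ by the same letter. Then $C\sim-K_X$, $C^2=0$, and the restriction $\Pic(X)\to\Pic(C)$ is injective. In particular, every irreducible curve other than $C$ meets $C$. We show that $\Fano(X)$ is infinite.

Let $E_0$ be one of the exceptional curves. For $v\in\Pic(X)$ orthogonal to $K_X$ and $E_0$, the integral class $E_0+v+\frac12(v^2)K_X$ has square $-1$ and degree one on $C$. It is effective by Riemann--Roch, so it equals $E+kC$ for an irreducible curve $E$ with $E\cdot C=1$ and an integer $k\geq0$. Then $E^2=-1-2k$, and adjunction gives $k=0$. Thus $X$ has infinitely many $(-1)$-curves. If we contract any one of them, the image of $C$ is an anticanonical curve of square one that meets every other curve. The resulting surface is therefore a del Pezzo surface of degree one.

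Suppose that infinitely many $(-1)$-curves $E$ give the same surface $Y$ up to isomorphism. Write $g_E:X\to Y$ for the contractions, and put $p_E=g_E(E)$. All members of the pencil $|-K_Y|$ are integral, and an Euler characteristic count shows that one of them is singular. The $j$-function has a pole at a nodal member and a zero at a cuspidal member. Since the pencil contains $g_E(C)\cong C$ and $j(C)\neq0$, its $j$-function is nonconstant. Hence the curves $g_E(C)$ are finite in number.

Isomorphisms between two curves of genus one induce only finitely many maps on $\Pic^0$. We can therefore find $E\neq E'$ such that $g_E(C)=g_{E'}(C)=:C'$ and the two isomorphisms $C\to C'$ induce the same map on $\Pic^0$. If $o$ is the base point of $|-K_Y|$, they identify $\cO_C(C)$ with $\cO_{C'}(o-p_E)$ and $\cO_{C'}(o-p_{E'})$, respectively. Thus $p_E=p_{E'}$.

It follows that $\gamma=g_{E'}^{-1}\circ g_E$ is an automorphism of $X$ that sends $E$ to $E'$, preserves $C$, and acts trivially on $\Pic^0(C)$. By the injectivity of restriction, $\gamma$ acts trivially on $K_X^\perp$. Hence $E-E'$ is orthogonal to $K_X^\perp$. But $E-E'$ lies in $K_X^\perp$ and $(E-E')^2\leq-2$, a contradiction.
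\end{example}

The second example concerns the hypothesis on the targets.

\begin{example}\label{ex: hirzebruch}
Let $\mathbf F_m=\bP(\cO\oplus\cO(m))$ be the $m$-th Hirzebruch surface. For every $m\geq1$, raising the two fiber coordinates to the $m$-th power defines a finite surjective morphism $\mathbf F_1\to\mathbf F_m$. Thus the Fano manifold $\mathbf F_1$ has infinitely many smooth images. They are toric, and hence of Fano type.
\end{example}

\begin{thebibliography}{BCHM10}

\bibitem[Ame97]{Ame97}
E.~Amerik, \emph{Maps onto certain Fano threefolds}, Doc. Math. \textbf{2} (1997), 195--211.

\bibitem[ARV99]{ARV99}
E.~Amerik, M.~Rovinsky, and A.~Van~de~Ven, \emph{A boundedness theorem for morphisms between threefolds}, Ann. Inst. Fourier (Grenoble) \textbf{49} (1999), 405--415.

\bibitem[BJR26]{BJR26}
F.~Bartsch, A.~Javanpeykar, and E.~Rousseau, \emph{The theorem of Maehara--Severi for maps of general type}, arXiv:2602.02314.

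\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D.~Hacon, and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{28} (1966).

\bibitem[HMc06]{HMc06}
C.~D.~Hacon and J.~McKernan, \emph{Boundedness of pluricanonical maps of varieties of general type}, Invent. Math. \textbf{166} (2006), 1--25.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[HK00]{HK00}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[HM99]{HM99}
J.-M.~Hwang and N.~Mok, \emph{Holomorphic maps from rational homogeneous spaces of Picard number 1 onto projective manifolds}, Invent. Math. \textbf{136} (1999), 209--231.

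\bibitem[HM01]{HM01}
J.-M.~Hwang and N.~Mok, \emph{Cartan--Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1}, J. Math. Pures Appl. \textbf{80} (2001), 563--575.

\bibitem[HM03]{HM03}
J.-M.~Hwang and N.~Mok, \emph{Finite morphisms onto Fano manifolds of Picard number 1 which have rational curves with trivial normal bundles}, J. Algebraic Geom. \textbf{12} (2003), 627--651.

\bibitem[HM04]{HM04}
J.-M.~Hwang and N.~Mok, \emph{Birationality of the tangent map for minimal rational curves}, Asian J. Math. \textbf{8} (2004), 51--63.

\bibitem[JL26]{JL26}
Z.~Jiang and Y.~Luo, \emph{Varieties admitting polarized Galois endomorphisms}, arXiv preprint, October 2026.

\bibitem[KT25]{KT25}
T.~Kawakami and B.~Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, J. Algebraic Geom. \textbf{34} (2025); arXiv:2302.11921.

\bibitem[Kle05]{Kle05}
S.~L.~Kleiman, \emph{The Picard scheme}, in Fundamental algebraic geometry, Math. Surveys Monogr., vol.~123, Amer. Math. Soc., 2005, 235--321.

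\bibitem[Kod86]{Kod86}
K.~Kodaira, \emph{Complex manifolds and deformation of complex structures}, Grundlehren Math. Wiss., vol.~283, Springer, 1986.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, 1996.

\bibitem[KMM92]{KMM92}
J.~Koll\'ar, Y.~Miyaoka, and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992), 765--779.

\bibitem[Laz84]{Laz84}
R.~Lazarsfeld, \emph{Some applications of the theory of positive vector bundles}, in Complete intersections (Acireale, 1983), Lecture Notes in Math., vol.~1092, Springer, 1984, 29--61.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3), vol.~48, Springer, 2004.

\bibitem[LL26]{LL26}
X.~Li and Z.~Li, \emph{Log canonical models of a fixed variety with varying boundaries}, arXiv:2609.03305.

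\bibitem[Mae83]{Mae83}
K.~Maehara, \emph{A finiteness property of varieties of general type}, Math. Ann. \textbf{262} (1983), 101--123.

\bibitem[Nag60]{Nag60}
M.~Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[SZ22]{SZ22}
F.~Shao and G.~Zhong, \emph{Boundedness of finite morphisms onto Fano manifolds with large Fano index}, arXiv:2211.16380.

\bibitem[Tot10]{Tot10}
B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010), 241--263.

\bibitem[Wel74]{Wel74}
R.~O.~Wells, Jr., \emph{Comparison of de Rham and Dolbeault cohomology for proper surjective mappings}, Pacific J. Math. \textbf{53} (1974), 281--300.

\bibitem[Wi\'s09]{Wis09}
J.~A.~Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds}, Bull. Lond. Math. Soc. \textbf{41} (2009), 779--781.

\end{thebibliography}

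\end{document}
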